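# Every admissible density of states and Lyapunov exponent is realized by an ergodic Jacobi matrix

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hur and Remling showed that every pair consisting of a density of states and a nonnegative Lyapunov exponent, related by the Thouless formula, comes from a shift-invariant measure on Jacobi matrices. They asked whether the measure can be taken ergodic. We prove that it always can. The ergodic family can moreover be chosen Anderson localized wherever the Lyapunov exponent is positive. We also determine the extreme points of the convex set of Lyapunov exponents, and show that every non-extreme point has continuum many non-isomorphic ergodic realizations.

## 1. Introduction

Let $I=[-2,2]$. Let $\mathcal J$ be the set of Jacobi matrices
$$(Ju)_n=a_nu_{n+1}+b_nu_n+a_{n-1}u_{n-1},\qquad a_n\ge0,\quad b_n\in\mathbb R,$$
on $\ell^2(\mathbb Z)$ with $\|J\|\le2$. It is compact in the product topology, and the shift $S(a,b)_n=(a,b)_{n+1}$ acts on it. Write $\rho_n^J$ for the spectral measure of $\delta_n$. For a finite measure $\lambda$ on $I$, put $\Phi_\lambda(z)=\int\ln|z-t|\,d\lambda(t)$.

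An $S$-invariant probability measure $\mu$ on $\mathcal J$ determines
$$k_\mu=\int\rho_0^J\,d\mu(J),\qquad \ln A_\mu=\int\ln a_0\,d\mu,\qquad \gamma_\mu=\Phi_{k_\mu}-\ln A_\mu .$$
Here $k_\mu$ is the density of states and, if $A_\mu>0$, $\gamma_\mu$ is the Lyapunov exponent.

Call $(A,k)$ **admissible** if $A>0$, $k$ is a probability measure on $I$, and
$$\gamma:=\Phi_k-\ln A\ge0\quad\text{on } I \text{ (equivalently, on }\mathbb C).$$
These functions $\gamma$ form a convex set $\mathcal L$, and $\gamma\mapsto(\ln A,k)$ is well defined and affine. On $I$, each $\gamma\in\mathcal L$ is bounded and upper semicontinuous, but it need not be continuous. An invariant $\mu$ **realizes** $(A,k)$ if $(A_\mu,k_\mu)=(A,k)$.

### Previous results

Carmona and Kotani [CK] studied this inverse problem for stationary Jacobi matrices. Hur and Remling [HR, Theorem 5.4] proved that the pairs with $A>0$ realized by *invariant* measures are exactly the admissible ones. Their proof takes convex combinations of measures with different Lyapunov exponents, so it does not give ergodicity.

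The best general result on *ergodic* realizations that I know of is [HR, Propositions 9.1 and 9.2], adapted from Kotani [K]. An ergodic realization exists if $\gamma$ is an extreme point of $\mathcal L$, and the equilibrium data $(\operatorname{cap}E,\omega_E)$ of a compact set $E$ give extreme points. For equilibrium data of certain sets of Widom type, the realizations are described in [SY, VY].

Section 9 of [HR] leaves three questions open. Does every $\gamma\in\mathcal L$ have an ergodic realization? What are the extreme points of $\mathcal L$? When is the realization unique?

### New results

Call a realization **localized** if, for almost every $J$, the spectral subspace of $J$ for the set $\{\gamma>0\}$ is spanned by eigenvectors, and each eigenvector $\psi$ with eigenvalue $x$ in this set satisfies
$$\lim_{m\to\infty}\frac1{2m}\ln\sum_{\pm l>m}|\psi(l)|^2=-\gamma(x)\quad\text{for both signs.}\tag{1}$$

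**Theorem 1.** *Every admissible pair $(A,k)$ has an ergodic realization, which can be chosen localized.*

Thus a probability measure $k$ on $I$ is the density of states of an ergodic family with integrable $\ln a_0$ if and only if $\Phi_k$ is bounded below. Every value $\ln A\le\inf\Phi_k$ then occurs. Taking $\ln A<\inf\Phi_k$ shows that every such $k$, however singular, is the density of states of an ergodic family with pure point spectrum.

**Theorem 2.** *Let $(A,k)$ be admissible.*

*(a) $\gamma$ is an extreme point of $\mathcal L$ if and only if $\int\gamma\,dk=0$.*

*(b) If $\int\gamma\,dk>0$, then $(A,k)$ has continuum many localized ergodic realizations that are pairwise non-isomorphic as measure-preserving systems.*

This answers the first two questions. For the third, it shows that uniqueness is possible only at extreme points; we do not decide at which of them it holds. Part (a) also shows that the earlier existence criterion applies only when $\gamma$ vanishes $k$-almost everywhere. As in [HR], we require $\ln a_0$ to be integrable, but we do not require $a_0$ to be bounded away from zero.

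### Method

We take the orthogonal polynomials of a random measure $\sum w_i\delta_{x_i}$, where the points $(x_i,w_i)$ form a Poisson process of intensity $\frac{dk(x)}{2\gamma(x)}\frac{dw}{w}$. A variance estimate forces the ergodic components $\nu$ of the limiting coefficient process to satisfy $\gamma\,k_\nu\le\gamma_\nu\,k$. Potential theory turns this into $\gamma_\nu=\gamma$.

The ratio $dk/\gamma$ is suggested by the occupation function in the thermodynamics of the Toda lattice [D, Sp]; see [GGKL] for rigorous results there. Closely related random measures, Dirichlet processes, occur as spectral measures for the classical high-temperature beta ensembles [NTT]. No result from these four papers is used.

## 2. Standard tools

**(T1)** The maps $J\mapsto\rho_n^J$ and $\mu\mapsto k_\mu$ are weakly continuous, and $\mu\mapsto\int\ln a_0\,d\mu$ is upper semicontinuous. Let $J_{[r,s]}$ be the restriction of $J$ to the sites $r,\dots,s$. For $f\in C(I)$,
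$$\operatorname{tr}f(J_{[r,s]})-\sum_{m=r}^s\int f\,d\rho_m^J=o(s-r)$$
uniformly in $J$. (For a polynomial the difference is bounded; the general case follows by approximation.)

**(T2)** Let $\lambda\ne0$ be a finite positive measure on $I$. We use three facts from [R, Theorems 3.1.3, 3.1.4] and [ST, Lemma I.1.8].

- If $\Phi_\lambda$ is finite and continuous as a function on $\operatorname{supp}\lambda$, then it is continuous on $\mathbb C$.
- If $\Phi_\lambda\ge c$ on $\operatorname{supp}\lambda$, then $\Phi_\lambda\ge c$ on $\mathbb C$. By upper semicontinuity, it suffices to assume this $\lambda$-a.e.
- If $k,k'$ are probability measures on $I$ with potentials bounded on $I$, then $\int(\Phi_{k'}-\Phi_k)\,d(k'-k)\le0$, with equality only if $k'=k$.

**(T3) Mecke's formula** [LP, Chapter 4]. Let $\eta$ be a Poisson process with $\sigma$-finite nonatomic intensity $\Lambda$. For measurable $F\ge0$,
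$$\mathbb E\sum_{\xi_1,\dots,\xi_r\in\eta\ \text{distinct}}F(\xi_1,\dots,\xi_r,\eta\setminus\{\xi_1,\dots,\xi_r\})=\int\mathbb E F(\xi_1,\dots,\xi_r,\eta)\,d\Lambda^r .$$

## 3. A criterion for ergodic realization

For $x\in I$ put
$$T_m=\frac1{a_m}\begin{pmatrix}x-b_m&-1\\ a_m^2&0\end{pmatrix},\qquad L_N(x,J)=\frac1{2N}\ln\Big(1+4\sum_{l=1}^N\|T_{l-1}\cdots T_0\|^2\Big).$$
Set $L_N=+\infty$ if $a_0\cdots a_{N-1}=0$. Then $L_N$ is nonnegative and upper semicontinuous on $I\times\mathcal J$. Note that $\det T_m=1$ and $\|T_m\|\le6/a_m$. For bounded Borel $f$, put
$$X_N(f,J)=\frac1N\sum_{m=1}^N\int f\,d\rho_m^J .$$

The first lemma is a version of the Craig–Simon upper bound [CS].

**Lemma 3.** *Let $\nu$ be ergodic with $A_\nu>0$. Then $(A_\nu,k_\nu)$ is admissible. For $\nu$-a.e. $J$,*
$$\sup_{N\ge1,\,x\in I}L_N(x,J)<\infty,\qquad \limsup_{N\to\infty}L_N(x,J)\le\gamma_\nu(x)\quad\text{for all }x\in I .$$

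*Proof.* For a.e. $J$ we have $\frac1N\sum_{m<N}\ln a_m\to\ln A_\nu$ and $\frac1N\sum_{m<N}\rho_m^J\to k_\nu$, where the sums start at $m=0$. Fix such a $J$. The uniform bound follows from $\|T_m\|\le6/a_m$.

With $D_{r,s}=\det(x-J_{[r,s]})$, induction gives
$$a_0\cdots a_{l-1}\,T_{l-1}\cdots T_0=\begin{pmatrix}D_{0,l-1}&-D_{1,l-1}\\ a_{l-1}^2D_{0,l-2}&-a_{l-1}^2D_{1,l-2}\end{pmatrix}\qquad(l\ge2).$$
By (T1), the normalized eigenvalue counting measures of these four restrictions converge to $k_\nu$. Since $t\mapsto\ln|x-t|$ is upper semicontinuous,
$$\limsup_l\frac1l\ln\|T_{l-1}\cdots T_0\|\le\gamma_\nu(x).$$
The norms are at least $1$, so $\gamma_\nu(x)\ge0$, and the bound on $\limsup L_N$ follows. ∎

**Lemma 4.** *Let $(A,k)$ and $(A',k')$ be admissible, with Lyapunov exponents $\gamma$ and $\gamma'$. Suppose that $\gamma\,k'\le\gamma'\,k$ as measures. Then $A'\le A$. If $A'=A$, then $k'=k$.*

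*Proof.* By Fubini, $\int\Phi_{k'}\,dk=\int\Phi_k\,dk'$. So the positive measure $\gamma'k-\gamma k'$ has total mass $\ln A-\ln A'$, and $A'\le A$.

If $A'=A$, then $\gamma k'=\gamma'k$. The signed measure $(\gamma'-\gamma)(k'-k)$ then equals $(\gamma'-\gamma)^2\gamma^{-1}k$ on $\{\gamma>0\}$, and it equals $\gamma'k'$ on $\{\gamma=0\}$. Hence $\int(\Phi_{k'}-\Phi_k)\,d(k'-k)\ge0$, and (T2) gives $k'=k$. ∎

**Proposition 5.** *Let $(A,k)$ be admissible, and let $\mu$ be invariant with $A_\mu\ge A$. Suppose that for every $\varphi\in C(I)$ with $0<\varphi\le1$,*
$$\lim_{N\to\infty}\int\Big(X_N(\varphi\gamma,J)-\int\varphi\,L_N(\cdot,J)\,dk\Big)_+d\mu(J)=0.\tag{2}$$
*Then almost every ergodic component of $\mu$ realizes $(A,k)$, and hence so does $\mu$.*

*Proof.* Let $\mu=\int\nu\,d\pi(\nu)$ be the ergodic decomposition. Then $\int\ln A_\nu\,d\pi=\ln A_\mu\ge\ln A$. In particular, $A_\nu>0$ for a.e. $\nu$.

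For such $\nu$ and $\nu$-a.e. $J$, Birkhoff's theorem gives $X_N(\varphi\gamma,J)\to\int\varphi\gamma\,dk_\nu$. Lemma 3 and the reverse Fatou lemma give $\limsup\int\varphi L_N\,dk\le\int\varphi\gamma_\nu\,dk$. Fatou's lemma applied to (2) therefore yields
$$\int\varphi\gamma\,dk_\nu\le\int\varphi\gamma_\nu\,dk\quad\text{for $\pi$-a.e. }\nu .$$
Using a countable dense set of functions $\varphi$, we get $\gamma k_\nu\le\gamma_\nu k$ for a.e. $\nu$. By Lemma 4, $A_\nu\le A$ a.e. Since the average of $\ln A_\nu$ is at least $\ln A$, we have $A_\nu=A$ a.e. Lemma 4 now gives $k_\nu=k$ a.e. ∎

## 4. Orthogonal polynomials of a Poisson measure

Let $\sigma\neq0$ be a finite nonatomic measure on $I$. Let $\eta=\{\xi_i=(x_i,w_i)\}$ be a Poisson process on $I\times(0,1]$ with intensity $d\Lambda=d\sigma(x)\,dw/w$, and put
$$\mathfrak m=\sum_iw_i\delta_{x_i}.$$
Then $\mathbb E\,\mathfrak m(I)=\sigma(I)<\infty$. Almost surely the $x_i$ are distinct and infinite in number.

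Let $p_0,p_1,\dots$ be the orthonormal polynomials of the unnormalized measure $\mathfrak m$. They satisfy
$$xp_n=a_np_{n+1}+b_np_n+a_{n-1}p_{n-1},$$
with $a_n>0$ for $n\ge0$. Setting $a_n=b_n=0$ for $n<0$ defines $J^\eta\in\mathcal J$, and $\rho_n^{J^\eta}=p_n^2\,\mathfrak m$ for $n\ge0$. Put
$$K_n(x,y)=\sum_{m=0}^np_m(x)p_m(y),\qquad K_n(x)=K_n(x,x),\qquad K_{-1}=0 .$$
The matrix $\Pi_n(i,i')=\sqrt{w_iw_{i'}}\,K_n(x_i,x_{i'})$ is an orthogonal projection.

The vectors $v_m=(p_m,a_{m-1}p_{m-1})^t$ satisfy $v_{m+1}=T_mv_m$ and $|v_n|^2\le4K_n$. Hence, for $n\ge0$ and $x\in I$,
$$\ln\frac{1+K_{n+N}(x)}{1+K_n(x)}\le\ln\frac{K_{n+N}(x)}{K_n(x)}\le2N\,L_N(x,S^nJ^\eta).\tag{3}$$

**Adding points.** Add finitely many points $(y_l,u_l)$ to $\eta$. Let $V_{lm}=\sqrt{u_l}\,p_m(y_l)$ for $0\le m\le n$, and let $\Gamma=VV^t$. The Gram matrix of the old polynomials $p_0,\dots,p_n$ in the new measure is $1+V^tV$. So the block of the new $\Pi_n$ belonging to the added points is
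$$V(1+V^tV)^{-1}V^t=1-(1+\Gamma)^{-1}.\tag{4}$$
In particular, $\Pi_n(i,i)=s_n(\xi_i,\eta\setminus\xi_i)$, where for $\xi=(x,w)$
$$s_n(\xi,\eta)=\frac{wK_n(x)}{1+wK_n(x)} .$$
Direct integration gives
$$\int_0^1s_n\frac{dw}w=\ln(1+K_n(x)),\qquad\int_0^1s_n(1-s_n)\frac{dw}w\le1.\tag{5}$$

The following estimate is the main step. It is uniform in the position $n$.

**Proposition 6.** *Let $f\ge0$ be bounded and Borel, let $n\ge-1$ and $N\ge1$, and put*
$$Y=\sum_{m=n+1}^{n+N}\int fp_m^2\,d\mathfrak m,\qquad Z=\int f\ln\frac{1+K_{n+N}}{1+K_n}\,d\sigma .$$
*Then $\mathbb EY=\mathbb EZ$ and*
$$\mathbb E(Y-Z)^2\le N\|f\|_\infty^2+2\int f^2\,d\sigma .$$

*Proof.* Let $u(\xi,\eta)=f(x)(s_{n+N}-s_n)(\xi,\eta)$, so that $0\le u\le\|f\|_\infty$. By (4) and (5),
$$Y=\sum_{\xi\in\eta}u(\xi,\eta\setminus\xi),\qquad Z=\int u(\xi,\eta)\,d\Lambda(\xi).$$
Mecke's formula gives $\mathbb EY=\mathbb EZ$. Since $Y\le N\|f\|_\infty$, it follows that $\mathbb E(YZ)<\infty$ and $\mathbb E\int u^2\,d\Lambda\le N\|f\|_\infty^2$.

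For two points $\xi=(x,w)$ and $\xi'=(x',w')$, abbreviate
$$u=u(\xi,\eta),\quad u'=u(\xi',\eta),\quad \tilde u=u(\xi,\eta\cup\xi'),\quad \tilde u'=u(\xi',\eta\cup\xi).$$
With all integrals taken against $\Lambda$, Mecke's formula gives
$$\mathbb EY^2=\mathbb E\!\int\! u^2+\mathbb E\!\iint\!\tilde u\tilde u',\qquad \mathbb E(YZ)=\mathbb E\!\iint\! u\tilde u'=\mathbb E\!\iint\!\tilde uu',\qquad \mathbb EZ^2=\mathbb E\!\iint\! uu'.\tag{6}$$

Fix $l\in\{n,n+N\}$. For the two added points and the kernel $K_l$, write
$$\Gamma=\begin{pmatrix}\alpha&c\\c&\beta\end{pmatrix},\qquad \Delta=\det(1+\Gamma).$$
By (4), the off-diagonal entry of the new projection is $q_l=c/\Delta$, and
$$d_l:=s_l(\xi,\eta)-s_l(\xi,\eta\cup\xi')=\frac{1+\beta}\Delta-\frac1{1+\alpha}=\frac{c^2}{\Delta(1+\alpha)}\ge0 .$$
Define $d_l'$ by exchanging $\xi$ and $\xi'$. Since $c^2\le\alpha\beta$, we have $d_ld_l'\le q_l^2$. Therefore
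$$(\tilde u-u)(\tilde u'-u')=f(x)f(x')(d_n-d_{n+N})(d'_n-d'_{n+N})\le f(x)f(x')(q_n^2+q_{n+N}^2).\tag{7}$$

Now use Mecke's formula, the inequality $2f(x)f(x')\le f(x)^2+f(x')^2$, and the identity $\Pi_l^2=\Pi_l$:
$$\begin{aligned}\mathbb E\iint f(x)f(x')q_l^2&=\mathbb E\sum_{i\ne i'}f(x_i)f(x_{i'})\Pi_l(i,i')^2\\&\le\mathbb E\sum_if(x_i)^2\,\Pi_l(i,i)(1-\Pi_l(i,i))\\&=\mathbb E\int f^2s_l(1-s_l)\,d\Lambda\le\int f^2\,d\sigma .\end{aligned}$$
The last step is (5). Rewrite (7) as
$$\tilde u\tilde u'+uu'\le u\tilde u'+\tilde uu'+f(x)f(x')(q_n^2+q_{n+N}^2).$$
All terms are nonnegative. Integrating and using (6) gives
$$\mathbb EY^2+\mathbb EZ^2\le2\,\mathbb E(YZ)+N\|f\|_\infty^2+2\int f^2\,d\sigma .$$
The right side is finite, so the claim follows. ∎

## 5. Existence of an ergodic realization

Fix an admissible pair $(A,k)$.

**Step 1: approximation from above.** By Lusin's theorem there are compact sets $F_j\subset I$ such that $\Phi_k|_{F_j}$ is continuous and $\frac12\le t_j:=k(F_j)\to1$. On $F_j$, the function
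$$\Phi_{k|F_j}=\Phi_k-\Phi_{k|I\setminus F_j}$$
is finite and both upper and lower semicontinuous. By (T2), $\Phi_{k|F_j}$ is continuous on $\mathbb C$. Define
$$k_j=\frac{k|_{F_j}}{t_j},\qquad\ln A_j=\frac{\ln A-(1-t_j)\ln4-1/j}{t_j},\qquad\gamma_j=\Phi_{k_j}-\ln A_j .$$
On $I$ we have $\Phi_{k|I\setminus F_j}\le(1-t_j)\ln4$, and so $\gamma_j\ge(\gamma+1/j)/t_j$. Thus $\gamma_j$ is continuous and, for some $B\ge1$ independent of $j$,
$$\gamma<\gamma_j\le B\ \text{ on }I,\qquad k_j\le k/t_j\le2k,\qquad\|k_j-k\|\to0,\qquad A_j\to A.\tag{8}$$

**Step 2: realizing $(A_j,k_j)$.** Apply Section 4 with $\sigma=k_j/(2\gamma_j)$. This measure is finite, and it is nonatomic because $\Phi_{k_j}$ is finite. Let $\mu_{j,M}$ be the law of $S^nJ^\eta$, where $n$ is uniform on $\{0,\dots,M-1\}$ and independent of $\eta$. Let $\mu_j$ be any subsequential limit as $M\to\infty$. It is invariant.

Let $\varphi\in C(I)$ with $0<\varphi\le1$, and take $f=\varphi\gamma_j$ in Proposition 6. Then $\mathbb E|Y-Z|\le(NB^2+B)^{1/2}\le2B\sqrt N$. For $n\ge0$, using (3),
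$$Y=NX_N(\varphi\gamma_j,S^nJ^\eta),\qquad Z\le N\int\varphi\,L_N(\cdot,S^nJ^\eta)\,dk_j .$$
Hence the inequality
$$\int\Big(X_N(\varphi\gamma_j,J)-\int\varphi\,L_N(\cdot,J)\,dk_j\Big)_+d\mu_j(J)\le\frac{2B}{\sqrt N}\tag{9}$$
holds with $\mu_{j,M}$ in place of $\mu_j$. The integrand is nonnegative and lower semicontinuous, so (9) holds for $\mu_j$ too.

Next we bound $A_{\mu_j}$ from below. We have $1+K_M\ge p_M^2$ and
$$p_M(x)=\frac{\det(x-J^\eta_{[0,M-1]})}{\mathfrak m(I)^{1/2}\,a_0\cdots a_{M-1}} .$$
Take logarithms, integrate against $k_j$, and use $\ln\mathfrak m(I)\le\mathfrak m(I)$. This gives
$$\sum_{m=0}^{M-1}\ln a_m\ge M\ln A_j+\operatorname{tr}\gamma_j(J^\eta_{[0,M-1]})-\frac12\int\ln(1+K_M)\,dk_j-\frac12\mathfrak m(I).$$
Proposition 6, with $f=\gamma_j$, $n=-1$ and $N=M+1$, gives
$$\frac12\,\mathbb E\int\ln(1+K_M)\,dk_j=\mathbb E\sum_{m=0}^M\int\gamma_j\,d\rho_m^{J^\eta}.$$
Since $\gamma_j$ is continuous, (T1) shows that this differs from the expected trace by $o(M)$. Consequently
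$$\liminf_{M\to\infty}\int\ln a_0\,d\mu_{j,M}\ge\ln A_j,\tag{10}$$
and $A_{\mu_j}\ge A_j$ by (T1). By (9) and Proposition 5, $\mu_j$ realizes $(A_j,k_j)$.

**Step 3: realizing $(A,k)$.** Let $\mu$ be any subsequential limit of the $\mu_j$. By (T1) and (8), $k_\mu=k$ and $A_\mu\ge A$.

Fix $N$, $\varphi$ and $\varepsilon>0$, and write $W(J)=\int\varphi L_N(\cdot,J)\,dk$. Choose $g\in C(I)$ with $\int|g-\varphi\gamma|\,dk\le\varepsilon$. Replacing $\varphi\gamma$ by $g$ changes $X_N$ by at most $2\varepsilon$ in $L^1(\mu_j)$, because $k_{\mu_j}\le2k$. It changes $X_N$ by at most $\varepsilon$ in $L^1(\mu)$.

For large $j$ we have $k_j\le(1+\varepsilon)k$. Since also $\gamma\le\gamma_j$, (9) gives
$$\int\big(X_N(g,J)-(1+\varepsilon)W(J)\big)_+d\mu_j\le\frac{2B}{\sqrt N}+2\varepsilon .$$
The integrand is lower semicontinuous and independent of $j$. Letting $j\to\infty$ and replacing $g$ by $\varphi\gamma$ again, we get
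$$\int\big(X_N(\varphi\gamma,J)-(1+\varepsilon)W(J)\big)_+d\mu\le\frac{2B}{\sqrt N}+3\varepsilon .$$
Letting $\varepsilon\to0$ proves (2). By Proposition 5, almost every ergodic component of $\mu$ realizes $(A,k)$. This proves the existence statement of Theorem 1.

## 6. Localization

We show that $\mu$ is localized for a suitable choice of the subsequences above. Almost every ergodic component of $\mu$ is then localized as well.

### Two auxiliary measures

In the $j$-th Poisson model, put
$$r_m(x)=\ln\frac{K_{m+1}(x)}{K_m(x)},\qquad\psi_i(m)=\sqrt{w_i}\,p_m(x_i)\qquad(m\ge0).$$
For $m<0$, put $r_m=\infty$ and $\psi_i(m)=0$. Then $J^\eta\psi_i=x_i\psi_i$.

Let $R_{j,M}$ be the law of $(S^nJ^\eta,x,(r_{n+m}(x))_{m\in\mathbb Z})$ on $\mathcal J\times I\times[0,\infty]^{\mathbb Z}$. Here $n$ is uniform on $\{0,\dots,M-1\}$, $x$ has law $k_j$, and $n,x,\eta$ are independent. Define a measure $Q_{j,M}$, of mass at most $B$, on $\mathcal J\times I\times[-1,1]^{\mathbb Z}$ by
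$$\int H\,dQ_{j,M}=\frac1M\sum_{n=0}^{M-1}\mathbb E\sum_i\gamma_j(x_i)\,\psi_i(n+1)^2\,H\big(S^nJ^\eta,x_i,\psi_i(n+\cdot)\big).$$
Both spaces are compact and metrizable. Choose the subsequences in Section 5 so that $R_{j,M}\to R_j\to R$ and $Q_{j,M}\to Q_j\to Q$.

The measure $R$ is invariant under the simultaneous shift of $J$ and $r$. Its $J$-marginal is $\mu$ and its $x$-marginal is $k$.

The measure $Q$ is carried by the closed set where the difference equation $J\psi=x\psi$ holds. The $(J,x)$-marginal of $Q_j$ is $\gamma_j(x)\,d\rho_1^J(x)\,d\mu_j(J)$. Using $\gamma_j\ge\gamma$ and approximating $\gamma$ in $L^1(k)$ as in Step 3, we find that
$$\text{the $(J,x)$-marginal of $Q$ dominates }\ \gamma(x)\,d\rho_1^J(x)\,d\mu(J).\tag{11}$$

### Growth under $R$

Along the subsequence defining $\mu_j$, we have $\int\ln a_0\,d\mu_{j,M}\to\ln A_j$. This follows from (10), (T1) and $A_{\mu_j}=A_j$. Also, by telescoping, (3) and Proposition 6,
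$$\int r_0\,dR_{j,M}\ge\frac1M\,\mathbb E\int\ln\frac{1+K_M}{1+K_0}\,dk_j=2\iint\gamma_j\,d\rho_1^J\,d\mu_{j,M}\longrightarrow2\int\gamma_j\,dk_j .$$
So we can choose a diagonal sequence $R^{(j)}=R_{j,M_j}\to R$, $Q^{(j)}=Q_{j,M_j}\to Q$ with
$$\int\ln a_0\,dR^{(j)}\to\ln A=\int\ln a_0\,dR,\qquad\liminf_j\int r_0\,dR^{(j)}\ge2\int\gamma\,dk .$$

Along $R^{(j)}$, the nonnegative variable $\ln(2/a_0)$ converges in law, and its means converge to the finite mean of the limit. It is therefore uniformly integrable. By (3), $0\le r_0\le\ln(1+144/a_0^2)$, so $r_0$ is uniformly integrable too. Hence
$$2\int\gamma\,dk\le\int r_0\,dR<\infty.\tag{12}$$

Put $c_0=0$ and, for $m\ge1$,
$$c_m=r_0+\dots+r_{m-1},\qquad c_{-m}=-(r_{-m}+\dots+r_{-1}).$$
By Birkhoff's theorem, $c_m/m$ has a common limit $\bar r$ as $m\to\pm\infty$, $R$-a.s., and $\int\bar r\,dR=\int r_0\,dR$.

The inequality $c_N\le2NL_N(x,J)$ from (3) defines a closed set, so it holds $R$-a.s. Lemma 3, applied to the ergodic components of $\mu$, holds simultaneously for all $x$. It gives $\bar r\le2\gamma(x)$ a.s. Comparing with (12), we conclude that
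$$\lim_{m\to\pm\infty}c_m/m=2\gamma(x)\qquad R\text{-a.s.}\tag{13}$$

### The eigenvectors

Let $\ell(t)=e^t/(1+e^t)$, extended continuously to $[-\infty,\infty]$. For $t\in\mathbb R$ put
$$\phi_m(t,r)=\ell(t+c_m)-\ell(t+c_{m-1}).$$
Then $\int_{\mathbb R}\phi_1\,dt=r_0$.

Suppose that $(x,w)$ is added to $\eta$. By (4), the square of its eigenvector at the site $n+m$ equals $\phi_m(t,r_{n+\cdot}(x))$, where $t=\ln(wK_n(x))$. Apply Mecke's formula, substitute $dt=dw/w$, and enlarge the range of $t$ to $\mathbb R$. For continuous $H\ge0$ on $I\times[0,1]^{\mathbb Z}$, this gives
$$\int H(x,\psi^2)\,dQ^{(j)}\le\frac12\int\!\!\int_{\mathbb R}\phi_1(t,r)\,H(x,\phi(t,r))\,dt\,dR^{(j)} .$$
The inner integral is at most $\|H\|_\infty r_0$. By dominated convergence, it is continuous in $(x,r)$ wherever $r_0<\infty$. Since $r_0$ is uniformly integrable, the inequality passes to $Q$ and $R$. Thus the distribution of $(x,\psi^2)$ under $Q$ is dominated by that of $(x,\phi)$ under the finite measure $\frac12\phi_1\,dt\,dR$.

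If $\gamma(x)>0$ and (13) holds, then
$$\sum_l\phi_l=1,\qquad\sum_{l>m}\phi_l=1-\ell(t+c_m),\qquad\sum_{l<-m}\phi_l=\ell(t+c_{-m-1}),$$
and both tails equal $e^{-2m\gamma(x)+o(m)}$. Hence, $Q$-a.e. on $\{\gamma(x)>0\}$, $\psi$ is a unit eigenvector of $J$ satisfying (1).

By (11), for $\mu$-a.e. $J$, $\rho_1^J$-almost every $x\in\{\gamma>0\}$ is an eigenvalue with such an eigenvector. By shift invariance, the same holds for every $\rho_n^J$. There are only countably many eigenvalues, so $J$ has no continuous spectral part on $\{\gamma>0\}$. Each eigenvalue is an atom of some $\rho_n^J$, and it is simple because all $a_n>0$. So every eigenvector with eigenvalue in $\{\gamma>0\}$ satisfies (1). This completes the proof of Theorem 1. ∎

## 7. Extreme points: proof of Theorem 2(a)

Suppose that $\int\gamma\,dk=0$ and $\gamma=\frac12(\gamma'+\gamma'')$ with $\gamma',\gamma''\in\mathcal L$. Then $\gamma'\le2\gamma$ and $k'\le2k$, so $\gamma k'=0=\gamma'k$. Lemma 4, applied in both directions, gives $\gamma'=\gamma$. Thus $\gamma$ is extreme. (This direction extends the argument of [K] and [HR, Proposition 9.2].)

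For the converse we use a constrained equilibrium problem of the kind studied by Rakhmanov and by Dragnev and Saff [DS]. Consider the measures $\lambda$ with $0\le\lambda\le k$ and $\lambda(I)=\frac12$. They form a weakly compact convex set, and their potentials are bounded on $I$. The upper semicontinuous functional $\int\Phi_\lambda\,d\lambda$ attains its maximum on this set at some $\lambda=vk$, with $0\le v\le1$.

Differentiating along segments gives $\int\Phi_\lambda\,d(\lambda'-\lambda)\le0$ for every competitor $\lambda'$. It follows that there is a constant $c$ with
$$\Phi_\lambda\ge c\quad k\text{-a.e. on }\{v>0\},\qquad\Phi_\lambda\le c\quad k\text{-a.e. on }\{v<1\}.\tag{14}$$
Otherwise we could move a little mass from a part of $\{v>0\}$ to a part of $\{v<1\}$ where $\Phi_\lambda$ is strictly larger.

Put $\gamma'=2(\Phi_\lambda-c)$ and $\gamma''=2\gamma-\gamma'$. Up to additive constants, these are the potentials of the probability measures $2\lambda$ and $2(k-\lambda)$. By (14), $\gamma'\ge0$ holds $\lambda$-a.e., and $\gamma''\ge2\gamma\ge0$ holds $(k-\lambda)$-a.e. By (T2), both functions are nonnegative everywhere, so they belong to $\mathcal L$.

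If $\gamma$ is extreme, then $\gamma'=\gamma$, and hence $v=\frac12$ $k$-a.e. The second inequality in (14) now gives $\gamma=\gamma'\le0$ $k$-a.e. Therefore $\int\gamma\,dk=0$. ∎

## 8. Non-uniqueness: proof of Theorem 2(b)

Assume that $\int\gamma\,dk>0$, and let $\nu$ be a localized ergodic realization. We insert a new frequency into $\nu$ by an isospectral deformation. The deformation is a variant of the factorization method for Toda flows [DLT].

### Choice of frequency

Below, $\psi$ runs over real unit eigenvectors of $J$, one for each eigenvalue. Put
$$q_l=\int\sum_\psi\psi(0)^2\psi(l)^2\,d\nu,\qquad\hat q(\theta)=\sum_{l\in\mathbb Z}q_le^{il\theta}.$$
Then $1\ge\sum q_l\ge k(\{\gamma>0\})>0$. So $\hat q$ is continuous and does not vanish on some interval $(0,\theta_0)\subset(0,\pi)$.

An ergodic system on a standard probability space has only countably many eigenvalues. Remove from $(0,\theta_0)$ the countably many $\theta$ for which some $e^{il\theta}$ with $l\neq0$ is an eigenvalue of $(S,\nu)$. For each remaining $\theta$, the map
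$$\widehat S(J,\omega)=(SJ,\omega+\theta)$$
on $\mathcal J\times\mathbb R/2\pi\mathbb Z$ is ergodic for the product of $\nu$ and Haar measure. In this section, $\mathbb E$ denotes integration against that product.

Call a measurable, uniformly bounded family of operators $X$ *covariant* if $X_{nm}\circ\widehat S=X_{n+1,m+1}$. For covariant $X$ and $Y$,
$$\mathbb E(XY)_{00}=\sum_n\mathbb E\,X_{0n}Y_{n0}=\sum_n\mathbb E\,Y_{0,-n}X_{-n,0}=\mathbb E(YX)_{00}.\tag{15}$$
The sums converge absolutely by Cauchy–Schwarz.

### The deformation

For $0<\varepsilon\le\frac12$, define
$$C=\sum_\psi\Big(\sum_l\cos(\omega+l\theta)\psi(l)^2\Big)\langle\psi,\cdot\rangle\psi,\qquad G=1+\varepsilon C .$$
The operator $C$ is self-adjoint and covariant, commutes with $J$, and has norm at most $1$. Its measurability, and that of the integrand defining $q_l$, follows from Wiener's formula
$$\sum_\psi\psi(n)\psi(l)^2\psi(m)=\lim_{T\to\infty}\frac1T\int_0^T(e^{isJ})_{nl}(e^{-isJ})_{lm}\,ds .$$

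Equip $\ell^2(\mathbb Z)$ with the equivalent inner product $\langle\cdot,G\,\cdot\rangle$, and let $H_n=\ell^2((-\infty,n])$. Let $G_n$ be the compression of $G$ to $H_{n-1}$, and let $y_n$ be the restriction of $G\delta_n$ to the sites $\le n-1$. Put
$$d_n=\big(G_{nn}-\langle y_n,G_n^{-1}y_n\rangle\big)^{1/2},\qquad e_n=d_n^{-1}(\delta_n-G_n^{-1}y_n).$$
Then $d_n$ is the $G$-distance from $\delta_n$ to $H_{n-1}$, so $\frac12\le d_n^2\le\frac32$. The vector $e_n\in H_n$ has $G$-norm one and is $G$-orthogonal to $H_{n-1}$.

Since $\bigcap H_n=\{0\}$ and $\bigcup H_n$ is dense, $(e_n)$ is a $G$-orthonormal basis. So $U\delta_n=e_n$ defines a covariant invertible operator, with $U^{-1}=U^*G$ and $UH_n=H_n$.

The operator $J$ is $G$-self-adjoint and maps $H_n$ into $H_{n+1}$. Hence $J'=U^{-1}JU$ is a Jacobi matrix with the same spectrum as $J$. Comparing the $(n+1)$-st coordinates of $Je_n$ and $e_{n+1}$ gives
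$$a_n'=a_nd_{n+1}/d_n.\tag{16}$$

The law $\nu_\theta$ of $J'$ is ergodic, since it is a factor of an ergodic system. By (16), $A_{\nu_\theta}=A$. By (15), $\mathbb E(J'^m)_{00}=\mathbb E(J^m)_{00}$ for all $m\ge0$, so $k_{\nu_\theta}=k$.

The realization $\nu_\theta$ is also localized. Indeed, the unitary $G^{1/2}U$ conjugates $J'$ to $J$. The eigenvectors of $J'$ are the vectors $U^{-1}\psi$, which are nonzero multiples of $U^*\psi$. Since $U^{-1}H_n=H_n$ and $U^*H_n^\perp=H_n^\perp$, both tails of such a vector are comparable in norm to those of $\psi$. So (1) persists.

### The new frequency

Since $\|y_n\|\le\varepsilon$, we have $\ln d_n=\frac\varepsilon2C_{nn}+O(\varepsilon^2)$ uniformly. Moreover,
$$\mathbb E[e^{-i\omega}\ln a_0]=0,\qquad\mathbb E[e^{-i\omega}C_{00}]=\tfrac12\hat q(\theta),\qquad\mathbb E[e^{-i\omega}C_{11}]=\tfrac12e^{i\theta}\hat q(\theta).$$
By (16),
$$\zeta:=\mathbb E[e^{-i\omega}\ln a_0']=\frac\varepsilon4(e^{i\theta}-1)\hat q(\theta)+O(\varepsilon^2).$$
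Fix $\varepsilon=\varepsilon(\theta)$ so small that $\zeta\ne0$. By Birkhoff's theorem,
$$\chi(J'):=\lim_{N\to\infty}\frac1N\sum_{n=0}^{N-1}e^{-in\theta}\ln a_n'=\zeta e^{i\omega}\quad\text{a.s.}$$
This is a nonzero measurable function of $J'$ alone, and $\chi(SJ')=e^{i\theta}\chi(J')$. So $e^{i\theta}$ is an eigenvalue of $(S,\nu_\theta)$.

Isomorphic systems have the same countable set of eigenvalues. Each isomorphism class therefore contains $\nu_\theta$ for at most countably many $\theta$. Since continuum many $\theta$ are available, there are continuum many classes. ∎
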